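\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MaxCut}{\textnormal{\textsc{Max-Cut}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pen}{Pen}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
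\let\epsilon\varepsilon

\title{Streaming Euclidean \MaxCut:\\ Tight Space Bounds by Multilevel Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the space needed to $(1+\epsilon)$-approximate Euclidean \MaxCut{} in high dimension, when an $n$-point set $X\subseteq[\Delta]^d$ arrives as a stream of insertions and deletions. Chen, Jiang, and Krauthgamer [STOC 2023] showed that $\poly(\epsilon^{-1}d\log\Delta)$ bits suffice. Their approach stores a sample of the points. Even with the recently obtained optimal sample size $O(\epsilon^{-2})$, and after dimension reduction, this sample occupies about $\epsilon^{-2}\min\{d,\epsilon^{-2}\}$ bits.

We show that for every $d\ge\poly\log(1/\epsilon)$ the right bound is
\[
  \epsilon^{-2}\cdot\min\{\sqrt d,\ \epsilon^{-1}\},
\]
up to $\poly\log(nd\Delta/\epsilon)$ factors. In particular, the dimension-free complexity is $\tilde\Theta(\epsilon^{-3})$. Our algorithm stores many points at low precision and few points at high precision. It works in $\ell_p$ for all $1\le p\le 2$, and it also reports an oracle for a near-optimal cut. The matching lower bound holds already for insertion-only streams.
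\end{abstract}

\section{Introduction}

In geometric \MaxCut, a set of points has to be split in two so that the total distance between the sides is as large as possible. For $X\subset\RR^d$ under the $\ell_p$ norm, the optimum is
\[
  \MaxCut(X):=\max_{S\subseteq X}\sum_{x\in S,\ y\in X\setminus S}\|x-y\|_p ,
\]
and the Euclidean case is $p=2$. We study this quantity in Indyk's model of \emph{dynamic geometric streams}~\cite{Ind04}. An algorithm makes one pass over insertions and deletions of distinct points from $[\Delta]^d$, and then has to estimate $\MaxCut(X)$ for the surviving set $X$.

Frahling and Sohler~\cite{FS05} obtained a $(1+\epsilon)$-approximation in space exponential in $d$. The dimension can be reduced to roughly $\epsilon^{-2}$~\cite{LSS09,CJK23}, which moves the exponential dependence to $\epsilon$. Chen, Jiang, and Krauthgamer~\cite{CJK23} reduced the number of points instead, by importance sampling, and reached space $\poly(\epsilon^{-1}d\log\Delta)$. Menand and Waingarten~\cite{MW25} showed that space of the same form suffices for a \emph{cut oracle}, a data structure that tells each point of $X$ its side in a near-optimal cut. Very recently, the sample size behind~\cite{CJK23} was improved from $O(\epsilon^{-4})$ to the optimal $O(\epsilon^{-2})$ by Bender and Krauthgamer~\cite{BK26}; see also Bei and Wu~\cite{BW26}.

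These results point to a natural limit. Even if sampling were free, keeping $\epsilon^{-2}$ points in dimension $\min\{d,\epsilon^{-2}\}$ would cost $\epsilon^{-2}\min\{d,\epsilon^{-2}\}$ bits. On the other side, the only lower bound for approximation that we are aware of is $\Omega(\min\{d,\epsilon^{-2}\})$, which holds for estimating a single distance~\cite{JKS08}. In high dimension, is the answer $\epsilon^{-2}$, the cost of one reduction, or $\epsilon^{-4}$, the cost of both?

\subsection{Our Results}

We prove that the answer is $\epsilon^{-3}$, and we also find the dependence on the dimension. Throughout, $n$ is a given upper bound on $|X|$, and $\tO(\cdot)$ hides $\poly\log(nd\Delta/\epsilon)$ factors. Space is measured in bits and includes all random seeds. The coordinates of each update are scanned once, so a whole point never has to be stored.

\begin{theorem}[Upper Bound]\label{thm:upper}
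Fix $1\le p\le2$. There is a randomized streaming algorithm that, given $0<\epsilon<1/2$ and a set $X\subseteq[\Delta]^d$ of at most $n$ points presented as a dynamic stream, uses space
\[
  \tO\big(\epsilon^{-2}\min\{\sqrt d,\ \epsilon^{-1}\}\big).
\]
With probability at least $2/3$, it reports both an estimate $\eta\in(1\pm\epsilon)\MaxCut(X)$ in $\ell_p$ and an oracle for a cut of $X$ whose value is at least $(1-\epsilon)\MaxCut(X)$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\epsilon>0$ be sufficiently small, let $\Lambda:=\lceil\log_2(1/\epsilon)\rceil$, and let $d\ge\Lambda^{27}$, $n\ge\epsilon^{-2}$ and $\Delta\ge\epsilon^{-5}$. Every randomized one-pass algorithm that estimates Euclidean \MaxCut{} within a factor $1\pm\epsilon$ with probability at least $2/3$ uses space
\[
  \Omega\big(\epsilon^{-2}\min\{\sqrt d,\ \epsilon^{-1}\}/\Lambda^{9}\big),
\]
even on insertion-only streams and with free access to random bits. If $d\ge\epsilon^{-2}$, the same bound holds in $\ell_p$ for every $1\le p\le2$.
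\end{theorem}

The range $p\le2$ in Theorem~\ref{thm:upper} cannot be extended, since for $p>2$ even a single distance requires space polynomial in $d$~\cite{BJKS04}. For those norms our sampler, combined with~\cite{BK26}, gives space $\tO(\epsilon^{-2}d^{3/2-1/p})$ (Corollary~\ref{cor:largep}). We do not claim that this last bound is tight. We also leave open the exact complexity for $d<\Lambda^{27}$, and for $p<2$ when $d<\epsilon^{-2}$. The logarithmic factors are not optimized.

\subsection{Technical Overview}

\paragraph{Few Anchors Describe a Good Cut}
For $p\le2$ the $\ell_p$ metric has negative type. Consequently the value of a cut is, up to a constant and a one-dimensional balance term, the squared norm of a signed average of vectors in a Hilbert space. An average of $M$ samples has squared error $O(1/M)$, as in Maurey's empirical method~\cite{Pis81}. Hence a near-optimal cut is described by a sign pattern on only about $1/\epsilon$ sampled \emph{anchors}. We can afford to store the anchors at full precision and to try all sign patterns, in the spirit of exhaustive sampling~\cite{AKK99}.

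\paragraph{Evaluating Cuts at Many Precisions}
Evaluating these candidates still takes about $\epsilon^{-2}$ points. We use the telescoping sum of multilevel Monte Carlo~\cite{Hei01,Gil08}: a separate sample estimates how the value changes when the error in distances drops from $2\sigma$ to $\sigma$. This change is $O(\sigma)$ at each point, but the estimate has to be accurate for exponentially many candidates at once. A second use of negative type shows that the candidates have metric entropy about $1/\sigma$ at scale $\sigma$, so about $\sigma\epsilon^{-2}$ points suffice. Each of them costs $\min\{\sigma^{-2},d\}$ bits, and the worst $\sigma\ge\epsilon$ gives the bound of Theorem~\ref{thm:upper}.

\paragraph{Streaming Implementation}
We take from~\cite{CJK23} the insight that one may sample according to a distorted metric, and pay for the distortion only in the number of samples. Their sampler spends $\poly(\epsilon^{-1}d\log\Delta)$ bits per sample, which is too much here. We replace their quadtree by a weighted Hamming cube of dimension $\tO(1)$, where counters give all the sampling probabilities exactly.

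\paragraph{Lower Bound}
Alice inserts $k\approx\sqrt d$ blocks of $m$ points, and every point carries about $d$ random numbers. Bob then inserts a heavy point that selects one coordinate and one Hadamard character. In an optimal cut, each block now acts as a single Boolean variable, which is pulled toward the sign of the selected Hadamard coefficient. With further points, Bob tests whether these $k$ signs nearly satisfy a system of parity equations. This test needs $\Omega(k)$ bits of information about the signs. Alice has to prepare for about $md$ independent selections, so she must send $\tilde\Omega(kmd)$ bits. The test changes \MaxCut{} by a relative amount $\epsilon\approx1/\sqrt{md}$. Much of the proof goes into controlling the nonlinearity of Euclidean distance at this precision.

\subsection{Related Work}

Weighting each point by its total distance to the others goes back to Fernandez de la Vega and Kenyon~\cite{FK01}. Jiang, Peng, and Wang~\cite{JPW25} studied streaming \MaxCut{} in general metrics with a distance oracle, giving a sliding-window algorithm and a polynomial lower bound for dynamic streams. Dallal and Krauthgamer~\cite{DK26} studied dimension reduction and coresets for the complementary min-sum objective.

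Two ingredients of our lower bound have precedents. Sparse parity equations and cosets of good codes are known sources of hardness in property testing~\cite{BOT02} and in metric embedding~\cite{KN06}. Li, Wang, and Woodruff~\cite{LWW21} exploited the non-smoothness of $|\ip{x}{u}|$ to encode about $\epsilon^{-2}$ bits in dimension $O(\log(1/\epsilon))$, and the addresses in Section~\ref{sec:construction} exploit the same phenomenon.

\section{Preliminaries}

For a finite metric space $(X,\dist)$, let $Q:=\sum_{x,y\in X}\dist(x,y)$. All sums over pairs range over ordered pairs. A \emph{fractional cut} is a function $f:X\to[-1,1]$, and its value is
\[
  \cut(f):=\frac14\sum_{x,y\in X}(1-f(x)f(y))\dist(x,y).
\]
This expression is affine in each $f(x)$, so its maximum is $\MaxCut(X)$. Taking $f=0$ shows that $\MaxCut(X)\ge Q/4$.

The metric has \emph{negative type} if $\dist(x,y)=\|\phi(x)-\phi(y)\|^2$ for some map $\phi$ into a Hilbert space. This holds for $\ell_p$ when $1\le p\le2$~\cite{Sch38}. We use three further known results.

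\begin{lemma}[$\ell_p$ Sketches~\cite{AMS99,Ind06,KNW10}]\label{lem:sketch}
Fix $1\le p\le 2$, and let $0<\sigma,\gamma<1$. There is a random linear sketch from which $\|v\|_p$, for any fixed $v\in\{-\Delta,\dots,\Delta\}^d$, is recovered within a factor $1\pm\sigma$ with probability at least $1-\gamma$. Storing the seed, computing the sketch in one pass over $v$, and decoding it take $\sigma^{-2}\poly\log(d\Delta/(\sigma\gamma))$ bits.
\end{lemma}

\begin{lemma}[{Symmetrization and Dudley's Integral; see~\cite[Chapters 4--5]{Wai19}}]\label{lem:dudley}
Let $\mathcal G$ be a class of functions from a finite probability space to $[-R,R]$, and let $0<\alpha\le R$. Suppose that for all points $x_1,\dots,x_m$ and all $\alpha\le\tau\le R$, the class has a $\tau$-cover of size at most $e^{H(\tau)}$ in the norm $(\frac1m\sum_iG(x_i)^2)^{1/2}$, where $H\ge1$. Then for independent samples $x_1,\dots,x_m$,
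\[
  \E\sup_{G\in\mathcal G}\Big|\frac1m\sum_iG(x_i)-\E G\Big|
  \le O\Big(\alpha+\frac1{\sqrt m}\int_\alpha^R\sqrt{H(\tau)}\,d\tau\Big).
\]
\end{lemma}

\begin{lemma}[{Linear Distance of $(3,600)$-Regular Codes~\cite[Chapter 2]{Gal63}}]\label{lem:ldpc}
There is a constant $c_0>0$ such that for every large multiple $k$ of $600$, there are $3$-element sets $N_1,\dots,N_k\subseteq[k/200]$ with two properties. Every element of $[k/200]$ lies in exactly $600$ of the sets. Every nonempty $J\subseteq[k]$ for which $(N_j)_{j\in J}$ covers each element an even number of times has $|J|\ge c_0k$.
\end{lemma}

\section{Approximating \MaxCut{} by Multilevel Sampling}\label{sec:multilevel}

In this section $(X,\dist)$ is any metric of negative type on $N\ge2$ points.

\begin{definition}[Admissible Distribution]
A distribution $\pi$ on $X$ and a number $Z>0$ form an \emph{admissible} pair if for all $x,y\in X$,
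\[
  \pi(x)\ge\frac1{2N}\qquad\text{and}\qquad\dist(x,y)\le\frac ZN\big(\pi(x)+\pi(y)\big).
\]
\end{definition}

\paragraph{Records}
Fix an integer $L\ge1$ and put $\delta:=2^{-L}$. For each $\ell\in[L]$, fix an arbitrary function $\dist_\ell$ satisfying $\dist_\ell(x,y)\in(1\pm2^{-\ell})\dist(x,y)$ for all $x,y\in X$. We access points only through \emph{records}. A record of $x$ reveals $\pi(x)$ and has a level in $[L]$. From records of $x$ and $y$ whose levels are both at least $\ell$, one can evaluate $\dist_\ell(x,y)$.

\begin{theorem}\label{thm:multilevel}
Let $(\pi,Z)$ be admissible, and let $c\in X$ satisfy $\pi(c)\le100/N$. Suppose we are given $N$, $Z$, a level-$L$ record of $c$, and for each $\ell\in[L]$ the level-$\ell$ records of $O(m_\ell)$ independent samples from $\pi$, where
\[
  m_\ell:=2^{-\ell}\delta^{-2}L^5 .
\]
Then we can compute a number $\eta$ and a description of a fractional cut $f$ such that, with probability at least $0.95$,
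\[
  |\eta-\MaxCut(X)|\le O(\delta)Z\qquad\text{and}\qquad\cut(f)\ge\MaxCut(X)-O(\delta)Z .
\]
The value $f(x)$ can be evaluated from this description and a level-$L$ record of $x$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:multilevel}}

Expectations over points are taken with respect to $\pi$. Put $R:=Z/N^2$, and define
\[
  W(x,y):=\frac{\dist(x,y)}{Z\pi(x)\pi(y)},\qquad
  \chi(x):=\frac{R+\dist(x,c)}{\sqrt{2RZ}\,\pi(x)},\qquad
  K(x,y):=\chi(x)\chi(y)-W(x,y).
\]
Define $W_\ell,\chi_\ell,K_\ell$ by the same formulas with $\dist_\ell$ in place of $\dist$. Admissibility gives $0\le W\le4$ and
\[
  \sqrt2\,\chi(x)\le\frac1{N\pi(x)}+1+\frac{\pi(c)}{\pi(x)}\le203 .
\]
Thus $\chi$ and all the $\chi_\ell$ take values in $[0,B]$ for $B:=300$. Moreover, $W_\ell,\chi_\ell,K_\ell$ differ from $W,\chi,K$ by $O(2^{-\ell})$ pointwise.

\begin{lemma}\label{lem:psd}
There is a map $\psi$ from $X$ to a Hilbert space with $K(x,y)=\ip{\psi(x)}{\psi(y)}$ and $\|\psi(x)\|\le B$.
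\end{lemma}
\begin{proof}
Translate $\phi$ so that $\phi(c)=0$, and write $r_x:=\dist(x,c)$. Then $2\ip{\phi(x)}{\phi(y)}=r_x+r_y-\dist(x,y)$, and therefore
\[
  4R\ip{\phi(x)}{\phi(y)}+(R-r_x)(R-r_y)=(R+r_x)(R+r_y)-2R\dist(x,y).
\]
So $\psi(x):=\big(2\sqrt R\,\phi(x),\,R-r_x\big)/(\sqrt{2RZ}\,\pi(x))$ has the required inner products. Its norm is $\chi(x)$.
\end{proof}

Consequently, every fractional cut satisfies
\begin{equation}\label{eq:val}
  \cut(f)=\frac Z4\big(\E W+\val(f)\big),\qquad\text{where }\val(f):=\|\E f\psi\|^2-(\E f\chi)^2 .
\end{equation}
It suffices to estimate $\E W$ and $V:=\max_f\val(f)$ within $O(\delta)$, and to find $f$ with $\val(f)\ge V-O(\delta)$.

\paragraph{Anchors}
Set aside $M:=1/\delta$ level-$L$ samples $a_1,\dots,a_M$. For $s\in\{\pm1\}^M$ and $t\in[-B,B]$, define
\begin{gather*}
  u_s:=\frac1M\sum_is_i\psi(a_i),\qquad
  h^{s,t}(x):=\ip{u_s}{\psi(x)}-t\chi(x)=\frac1M\sum_is_iK(a_i,x)-t\chi(x),\\
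  F(s,t):=2\E|h^{s,t}|+t^2-\|u_s\|^2 .
\end{gather*}
Let $h^{s,t}_\ell$ be the last expression for $h^{s,t}$, computed with $K_\ell$ and $\chi_\ell$. Our candidate cuts are $f^{s,t}:=\clip(h_L^{s,t}/\delta)$, where $\clip$ is the nearest-point map onto $[-1,1]$. Put $b_s(t):=\E f^{s,t}\chi$.

\begin{lemma}\label{lem:anchors}
The following statements hold.
\begin{enumerate}
\item[(a)] For all $s,t$, we have $\val(f^{s,t})\ge F(s,t)-(t-b_s(t))^2-O(\delta)$.
\item[(b)] For every $s$ there is $t\in[-B,B]$ with $t=b_s(t)$.
\item[(c)] With probability at least $0.99$, we have $\max_s\min_tF(s,t)=V\pm O(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the squares shows that for every fractional cut $f$,
\begin{equation}\label{eq:identity}
  2\E fh^{s,t}+t^2-\|u_s\|^2=\val(f)-\|u_s-\E f\psi\|^2+(t-\E f\chi)^2 .
\end{equation}
Every real $a$ satisfies $a\clip(a/\delta)\ge|a|-\delta$, and $|h^{s,t}-h_L^{s,t}|=O(\delta)$. Hence $f^{s,t}h^{s,t}\ge|h^{s,t}|-O(\delta)$ pointwise, and (a) follows from \eqref{eq:identity}. Part (b) holds because $b_s$ is a continuous map from $[-B,B]$ to itself.

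Parts (a) and (b) give $\min_tF(s,t)\le V+O(\delta)$ for every $s$. For the other direction, take an optimal $f^*:X\to\{\pm1\}$ and set $s_i:=f^*(a_i)$. By \eqref{eq:identity}, we have $F(s,t)\ge V-\|u_s-\E f^*\psi\|^2$ for all $t$. The vector $u_s$ is an average of $M$ independent vectors with mean $\E f^*\psi$ and norm at most $B$. Its expected squared error is thus at most $B^2\delta$, and Markov's inequality gives (c).
\end{proof}

\paragraph{The Multilevel Estimator}
Condition on the anchors. Put $h_0^{s,t}:=0$ and $G_\ell^{s,t}:=|h_\ell^{s,t}|-|h_{\ell-1}^{s,t}|$. Then
\begin{equation}\label{eq:telescope}
  \E|h^{s,t}|=\sum_{\ell=1}^L\E G_\ell^{s,t}\pm O(\delta),
\end{equation}
and $G_\ell^{s,t}(x)$ can be evaluated from a level-$\ell$ record of $x$. The next lemma is the source of the saving in space.

\begin{lemma}\label{lem:level}
For $m=m_\ell$ independent samples $x_1,\dots,x_m$,
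\[
  \E\sup_{s,t}\Big|\frac1m\sum_{j=1}^mG_\ell^{s,t}(x_j)-\E G_\ell^{s,t}\Big|\le O(\delta/L).
\]
\end{lemma}
\begin{proof}
Let $\sigma:=2^{-\ell}$, so that $|G_\ell^{s,t}|\le O(\sigma)$ pointwise. Fix any $x_1,\dots,x_m$. Let $A$ be the $m\times(M+1)$ matrix whose $j$-th row is
\[
  \frac1{\sqrt m}\Big(\frac{K(a_1,x_j)}{\sqrt M},\dots,\frac{K(a_M,x_j)}{\sqrt M},\ -\chi(x_j)\Big),
\]
and define $A_\ell$ likewise from $K_\ell$ and $\chi_\ell$. The vector $\theta=(s/\sqrt M,t)$ has norm at most $2B$, and $A_\ell\theta=(h_\ell^{s,t}(x_j)/\sqrt m)_j$.

By Lemma~\ref{lem:psd}, the first $M$ columns of $A$ form a product of two matrices of Frobenius norm at most $B$. The singular values of $A$ therefore sum to at most $B^2+B$, and only $O(1/\tau)$ of them exceed $\tau$. The matrix $A_\ell-A$ has Frobenius norm $O(\sigma)$, so only $O(\sigma^2/\tau^2)$ of its singular values exceed $\tau$. Dropping the small singular values from both matrices, we see that $A_\ell$ is within $2\tau$ in operator norm of a matrix of norm $O(1)$ and rank $O(1/\tau+\sigma^2/\tau^2)$.

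Take a net in the range of this matrix. For $\delta^2\le\tau\le O(1)$, it gives an $O(\tau)$-cover of $\{h_\ell^{s,t}\}_{s,t}$ whose size has logarithm $O(L(1/\tau+\sigma^2/\tau^2))$. The same bound holds for $\{h_{\ell-1}^{s,t}\}_{s,t}$. Since the absolute value is $1$-Lipschitz, pairs from the two covers yield a cover of $\{G_\ell^{s,t}\}_{s,t}$. After rescaling $\tau$, Lemma~\ref{lem:dudley} with $\alpha=\delta^2$ bounds the expected supremum by
\[
  O\Big(\delta^2+\sqrt{\frac Lm}\int_{\delta^2}^{O(\sigma)}\Big(\frac1{\sqrt\tau}+\frac\sigma\tau\Big)d\tau\Big)
  =O\Big(\delta^2+\sqrt{\frac{L^3\sigma}m}\Big)=O(\delta/L).\qedhere
\]
\end{proof}

\paragraph{Computing the Value}
Define $\hat F(s,t)$ from $F(s,t)$ by two replacements. Replace $\E|h^{s,t}|$ by the sum of the empirical means of $G_1^{s,t},\dots,G_L^{s,t}$, and replace $\|u_s\|^2$ by $M^{-2}\sum_{i,j}s_is_jK_L(a_i,a_j)$. By \eqref{eq:telescope}, Lemma~\ref{lem:level} and Markov's inequality, $\sup_{s,t}|\hat F-F|=O(\delta)$ with probability at least $0.99$.

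Let $\mathcal T$ be a grid of spacing $\delta^2$ in $[-B,B]$. Compute $\hat V:=\max_s\min_{t\in\mathcal T}\hat F(s,t)$ and a maximizer $\hat s$. Since $F$ is $O(1)$-Lipschitz in $t$, Lemma~\ref{lem:anchors}(c) yields
\begin{equation}\label{eq:shat}
  \hat V=V\pm O(\delta)\qquad\text{and}\qquad\min_tF(\hat s,t)\ge V-O(\delta).
\end{equation}
To estimate $\E W$, put $W_0:=0$, average $W_\ell-W_{\ell-1}$ over $m_\ell$ independent pairs of level-$\ell$ samples, and sum over $\ell$. The result $\hat W$ has bias $O(\delta)$ and variance $\sum_\ell O(4^{-\ell}/m_\ell)=O(\delta^2)$. So $\hat W=\E W\pm O(\delta)$ with probability at least $0.99$. We report $\eta:=Z(\hat W+\hat V)/4$.

\paragraph{Computing the Cut}
The function $b_{\hat s}$ is $O(1/\delta)$-Lipschitz. By Lemma~\ref{lem:anchors}(b), some $t\in\mathcal T$ thus has $|t-b_{\hat s}(t)|=O(\delta)$. Let $\hat b(t)$ be the average of $f^{\hat s,t}\chi_L$ over $m_L\ge L/\delta$ fresh level-$L$ samples. Hoeffding's inequality and a union bound show that, with probability at least $0.99$, we have $|\hat b(t)-b_{\hat s}(t)|=O(\sqrt\delta)$ for all $t\in\mathcal T$.

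Choose $\hat t\in\mathcal T$ minimizing $|t-\hat b(t)|$. Then $(\hat t-b_{\hat s}(\hat t))^2=O(\delta)$. By Lemma~\ref{lem:anchors}(a) and \eqref{eq:shat}, the cut $f:=f^{\hat s,\hat t}$ has $\val(f)\ge V-O(\delta)$. The four failure probabilities sum to at most $0.04$, and the theorem follows from \eqref{eq:val}.\qed

\section{Streaming Implementation}\label{sec:streaming}

Now $X\subseteq[\Delta]^d$, and $\dist$ is the $\ell_p$ distance for a fixed $1\le p\le2$. A counter gives $N=|X|$, and we may assume $N\ge2$. We need a sampler that returns a short label of the sampled point, at a cost close to the length of that label.

\begin{lemma}[Sampling Labels]\label{lem:sampler}
There is a dynamic streaming algorithm with space $\tO(1)$ whose random initialization succeeds with probability at least $0.97$. Conditioned on any successful initialization, the following hold.
\begin{enumerate}
\item[(a)] There is an admissible pair $(\pi,Z)$ with $Q\le Z\le\lambda Q$, for a fixed $\lambda=\tO(1)$. After the stream, the algorithm can compute $Z$, and also $\pi(x)$ for any given $x\in X$.
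\item[(b)] The algorithm can evaluate an $\tO(1)$-bit identifier $\id(x)$ that is injective on $X$.
\item[(c)] Let each update of a point $x$ come with a $b$-bit label $\lab(x)$, where $b\ge1$, and let $0<\gamma<1/2$. With fresh randomness and $\tO(b)\poly\log(1/\gamma)$ further bits, the algorithm reports $(\lab(x),\pi(x))$ for a random $x$ whose law is within total variation distance $\gamma$ of $\pi$. The same holds with the uniform law on $X$ as the target.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\delta=2^{-L}=\Theta(\epsilon/\lambda)$ with a small enough constant. For $\ell\in[L]$, let the $\ell$-th sketch of a point be the point itself if $d\le4^\ell$. Otherwise, let it be the sketch of Lemma~\ref{lem:sketch} with accuracy $2^{-\ell}$ and failure probability $1/(100Ln^2)$, using one seed for all points. Define $\dist_\ell(x,y)$ by decoding the difference of the two sketches. With probability at least $0.99$, these functions are as accurate on $X$ as Section~\ref{sec:multilevel} requires. A level-$\ell$ record consists of $\pi(x)$ and the first $\ell$ sketches of $x$, so it has $\tO(\min\{4^\ell,d\})$ bits.

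We produce the records for Theorem~\ref{thm:multilevel} by parallel copies of Lemma~\ref{lem:sampler}(c) that share one initialization. Choose $\gamma$ so that their total variation errors sum to at most $0.01$. The point $c$ is sampled uniformly. Then $\E\pi(c)=1/N$, so $\pi(c)\le100/N$ with probability at least $0.99$. The total space is
\[
  \sum_{\ell=1}^Lm_\ell\cdot\tO(\min\{4^\ell,d\})
  =\tO\Big(\delta^{-2}\max_{\ell\le L}\min\{2^\ell,2^{-\ell}d\}\Big)
  \le\tO\big(\epsilon^{-2}\min\{\epsilon^{-1},\sqrt d\}\big).
\]
Enumerating the pairs $(s,t)$ takes $\tO(1/\delta)$ bits, and arithmetic with $\tO(1)$ bits of precision adds only $O(\delta)$ to the normalized errors. Since $\delta Z\le4\delta\lambda\MaxCut(X)$, the estimate $\eta$ has the required accuracy.

For the oracle, we round the fractional cut $f$. Let $U$ be a pairwise independent hash function from identifiers to a grid of spacing $\delta$ in $[-1,1)$. On query $x$, compute its level-$L$ record, and answer $+1$ if $U(\id(x))\le f(x)$ and $-1$ otherwise. The resulting cut has expected value $\cut(f)\pm O(\delta)Q$. Its deficit from $\MaxCut(X)$ is nonnegative and has expectation $O(\delta)Z$, so it is $O(\delta)Z$ with probability at least $0.99$. All the failure probabilities sum to less than $1/3$.
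\end{proof}

\begin{corollary}\label{cor:largep}
For $2<p\le\infty$, the value $\MaxCut(X)$ in $\ell_p$ can be $(1\pm\epsilon)$-approximated in a dynamic stream, with probability at least $2/3$, using space $\tO(\epsilon^{-2}d^{3/2-1/p})$.
\end{corollary}
\begin{proof}
Run Lemma~\ref{lem:sampler} for $\ell_2$ with $\lab(x)=x$. Since $\|v\|_p\le\|v\|_2\le d^{1/2-1/p}\|v\|_p$, the pair $(\pi,Z)$ is admissible for $\ell_p$, and $Z\le\lambda d^{1/2-1/p}Q$ with $Q$ measured in $\ell_p$. Put $w(x,y):=\|x-y\|_p/(\pi(x)\pi(y))$. By~\cite[Theorem 2.1]{BK26}, the maximum cut of $k$ independent samples from $\pi$, with edge weights $w/k^2$, differs from $\MaxCut(X)$ in expected absolute value by at most $48k^{-1/2}\E_x(\E_yw(x,y)^2)^{1/2}$. As $w\le4Z$ and $\E w=Q$, this is $O(\sqrt{ZQ/k})$. Hence $k=\tO(\epsilon^{-2}d^{1/2-1/p})$ samples suffice, and each costs $\tO(d)$ bits.
\end{proof}

\subsection{The Sampling Algorithm (Proof of Lemma~\ref{lem:sampler})}

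\paragraph{Projecting to a Line}
We start with a random projection, which uses the scaling idea of precision sampling~\cite{AKO11}.

\begin{lemma}\label{lem:line}
There is a random $g\in\ZZ^d$ with $\|g\|_\infty\le4d$, generated from $O(\log 2d)$ bits, such that for every $v\in\RR^d$,
\[
  \Pr\big[|\ip gv|\ge\|v\|_p/2\big]\ge1/16\qquad\text{and}\qquad\E|\ip gv|\le O(\log2d)\|v\|_p .
\]
\end{lemma}
\begin{proof}
Let $\bar d\in[2d,4d)$ be a power of two. Take pairwise independent uniform $u_i\in[\bar d]$ and, independently of them, $4$-wise independent signs $\xi_i$. Put $g_i:=\xi_i\lceil(\bar d/u_i)^{1/p}\rceil$. Assume $\|v\|_p=1$, and let $v'_i:=|g_i|v_i$.

The expected number $\mu$ of indices with $u_i\le\bar d|v_i|^p$ is at least $1-d/\bar d\ge1/2$. By the second moment method, such an index exists with probability at least $\mu/(1+\mu)\ge1/3$. In that case $\|v'\|_2\ge1$, and the Paley--Zygmund inequality gives $|\ip gv|\ge1/2$ with probability at least $3/16$ over the signs. For the upper bound,
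\[
  \E|\ip gv|\le\E\|v'\|_2\le\E\|v'\|_p\le2\big(\E[\bar d/u_1]\big)^{1/p}=O(\log2d).\qedhere
\]
\end{proof}

\paragraph{Initialization: A Weighted Hamming Cube}
Draw $O(\log n)$ independent copies $g^{(j)}$ of $g$. Let $2^J$ be the least power of two that is at least $4d^2\Delta$. Define
\[
  z_j(x):=\ip{g^{(j)}}x+2^J+o_j,
\]
where the shift $o_j$ is uniform in $\{0,\dots,2^{J+2}-1\}$. This is a nonnegative integer with $J+3$ bits. For $e=(j,i)$ with $0\le i\le J+2$, let $x[e]$ be the $i$-th bit of $z_j(x)$, and give it weight $w_e:=2^{i+1}$. We call these $\tO(1)$ bits the \emph{signature} of $x$. They define the pseudometric
\[
  \rho(x,y):=\sum_ew_e\mathbf 1\big[x[e]\ne y[e]\big]\ \ge\ 2\sum_j|z_j(x)-z_j(y)| .
\]
By Lemma~\ref{lem:line} and a union bound, $\rho\ge\dist$ on all of $X$ with probability at least $0.99$.

The $i$-th bits of $z_j(x)$ and $z_j(y)$ can differ only if $\lfloor z_j(x)/2^i\rfloor\ne\lfloor z_j(y)/2^i\rfloor$. Over the shift, this has probability at most $2^{-i}|\ip{g^{(j)}}{x-y}|$. Hence $\E\rho(x,y)\le O(J\log n\log2d)\dist(x,y)$. By Markov's inequality, $Z:=\sum_{x,y\in X}\rho(x,y)$ is at most $\lambda Q$ with probability at least $0.99$, for a suitable $\lambda=\tO(1)$.

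Finally, view $x$ as an integer with $O(d\log2\Delta)$ bits, and let $\id(x)$ be its residue modulo a random prime of magnitude $\poly(nd\log2\Delta)$. A nonzero difference of two such integers has $O(d\log2\Delta)$ prime divisors, so $\id$ is injective on $X$ with probability at least $0.99$. The initialization succeeds if these three events occur. This gives part (b).

\paragraph{The Distribution}
Let $q(x):=\sum_{y\in X}\rho(x,y)$ and $\pi(x):=q(x)/Z$. The triangle inequality gives $Z\le2Nq(x)$ and $N\rho(x,y)\le q(x)+q(y)$, so $(\pi,Z)$ is admissible. For each $e$ and $a\in\{0,1\}$, we count the size $N_{e,a}$ of the \emph{class} $X_{e,a}:=\{x\in X:x[e]=a\}$. All counters are kept modulo $n+1$, so their final values are exact. Then
\[
  Z=2\sum_ew_eN_{e,0}N_{e,1}\qquad\text{and}\qquad q(x)=\sum_ew_eN_{e,1-x[e]},
\]
which proves (a). The formulas also show how to sample from $\pi$. Choose $(e,a)$ with probability $w_eN_{e,0}N_{e,1}/Z$, and then choose a uniform point of $X_{e,a}$.

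\paragraph{Sampling from a Class}
There are $\tO(1)$ classes, and we treat $X$ itself as one more. It thus suffices to maintain a nearly uniform sample from each class $C$ separately. We do so by the usual isolation method (see, e.g.,~\cite{FIS08}).

Take a $k$-wise independent hash function from identifiers to strings of $\lceil\log_2n\rceil+2$ bits, where $k=\Theta(\log(1/\gamma))$. A point is \emph{$j$-selected} if its first $j$ hash bits are zero. For every $j$, maintain the number of $j$-selected points of $C$, and the XOR of their labels and signatures. At the end of the stream, if $C$ is nonempty, pick the $j$ with $1/4<2^{-j}|C|\le1/2$. If its counter equals one, we have the label and the signature of a single point $x$, and hence also $\pi(x)$.

Condition on a given $x\in C$ being $j$-selected. The Bonferroni inequalities of orders $k-2$ and $k-1$ show that no other point is selected with probability
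\[
  (1-2^{-j})^{|C|-1}\pm2^{-(k-1)} .
\]
The main term is at least $1/2$ and does not depend on $x$. So a trial succeeds with constant probability, and its output is then within $O(2^{-k})$ of uniform. The first success among $O(\log(1/\gamma))$ independent trials gives (c).\qed

\section{A Matching Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Its notation is independent of Sections~\ref{sec:multilevel} and~\ref{sec:streaming}, and $o(\cdot)$ refers to $\epsilon\to0$, uniformly in $d$.

Let $d':=\min\{d,\epsilon^{-2}\}$. Let $k$ be the largest multiple of $600$ that is at most $\sqrt{d'}/\Lambda^5$, and put $D:=k^2\Lambda^4$. Let $m=2^b$ be the largest power of two with $mD\le\epsilon^{-2}\Lambda^{-4}$. For small $\epsilon$,
\begin{equation}\label{eq:params}
  k\ge\Lambda^8,\quad D\le d'/\Lambda^6,\quad m\ge\Lambda^2/2,\quad b+1\le2\Lambda,\quad kmD=\Omega\big(\epsilon^{-2}\sqrt{d'}/\Lambda^9\big).
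\end{equation}
We define a one-way communication problem that needs $\Omega(kmD)$ bits, and then reduce it to \MaxCut.

\subsection{The Communication Problem}

Alice receives independent standard Gaussian vectors $G_{j,i}\in\RR^D$, one for each \emph{item} $(j,i)\in[k]\times\{0,1\}^b$. For $r\in[D]$ and $z\in\{0,1\}^b$, define $Y^{r,z}\in\RR^k$ by
\[
  Y_j^{r,z}:=\frac1{\sqrt m}\sum_i(-1)^{\ip iz}G_{j,i}(r),
\]
where $\ip iz$ is the inner product over the integers. The Hadamard transform is orthogonal, so these $kmD$ numbers are independent standard Gaussians.

For $y\in\{\pm1\}^{k/200}$, put $C_j(y):=\prod_{h\in N_j}y_h$, using the sets of Lemma~\ref{lem:ldpc}. Bob receives a uniform pair $(r,z)$, independent of $G$, and a vector $w\in\{\pm1\}^k$. Write $Y:=Y^{r,z}$. After one message from Alice, Bob has to distinguish two cases.
\begin{itemize}
\item \textsc{No}: the vector $w$ is uniform and independent of everything else.
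\item \textsc{Yes}: $w_j=\sign(Y_j)\,C_j(y)\,\nu_j$, where $y$ is uniform and the $\nu_j$ are independent signs with $\Pr[\nu_j=-1]=1/40$.
\end{itemize}

\begin{lemma}\label{lem:comm}
Every public-coin one-way protocol whose acceptance probabilities in the two cases differ by at least $1/4$ sends $\Omega(kmD)$ bits.
\end{lemma}
\begin{proof}
Let $\mathsf M$ consist of the $S$-bit message and the public coins. The vectors $T^{r,z}:=\sign(Y^{r,z})$ are independent and uniform, so $\sum_{r,z}I(\mathsf M;T^{r,z})\le S$. Fix $(r,z)$ and write $T:=T^{r,z}$.

Let $\mathcal N$ be the operator that convolves a function on $\{\pm1\}^k$ with the law of $(C_j(y)\nu_j)_j$. Consider the character of a nonempty set $J\subseteq[k]$. Its eigenvalue is $(19/20)^{|J|}$ if $(N_j)_{j\in J}$ covers every element an even number of times, and zero otherwise. By Lemma~\ref{lem:ldpc}, all these eigenvalues are at most $2^{-ck}$ for a constant $c>0$.

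Let $g$ be the density of $T$ given $\mathsf M$, relative to the uniform measure. In the \textsc{Yes} case, $w$ has conditional density $\mathcal Ng$. Write $g=g'+g''$, where $g':=g\cdot\mathbf 1[g\le2^{ck}]$. With norms and means under the uniform measure,
\[
  \tfrac12\|\mathcal Ng-1\|_1\le2^{-ck}\|g'\|_2+\E g''\le2^{-ck/2}+\E g''.
\]
Averaged over $\mathsf M$, the last term equals $\Pr[\log_2g(T)>ck]$. The variable $\log_2g(T)$ has mean $I(\mathsf M;T)$, and its negative part has mean at most $\max_{0<a\le1}a\log_2(1/a)<1$. So this probability is at most $(I(\mathsf M;T)+1)/(ck)$. Averaging over $(r,z)$ gives
\[
  \frac14\le2^{-ck/2}+\frac{S/(mD)+1}{ck}.\qedhere
\]
\end{proof}

\paragraph{A Quadratic Test}
Let $x=(v,y,y',y'')$ be a vector of $k':=3k+k/200$ signs, where $v,y',y''$ each have length $k$. Define
\[
  \Pen_w(x):=\sum_{j=1}^k\Big(w_jv_j+\sum_{h\in N_j}y_h+2y'_j+2y''_j\Big)^2,\qquad
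  \Psi(Y,w):=\max_x\big(\ip Yv-\Pen_w(x)\big).
\]
We can write $\Pen_w(x)=12k-x^\top Ax$, where $A=A(w)$ is symmetric. This matrix vanishes on the diagonal and on the block $[k]\times[k]$, and each of its rows has $\ell_1$ norm $O(1)$.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, the quantity $\|Y\|_1-\Psi(Y,w)$ is at most $k/8$ in the \textsc{Yes} case, and at least $k/2$ in the \textsc{No} case.
\end{lemma}
\begin{proof}
A sum of four signs lies in $\{0,\pm4\}$ if their product is $1$, and in $\{\pm2\}$ otherwise. The minimum of the $j$-th square over $y'_j,y''_j$ is therefore $4\cdot\mathbf 1[v_j\ne w_jC_j(y)]$. Optimizing over $v$ gives
\[
  \|Y\|_1-\Psi(Y,w)=\min_y\sum_j\min\{2|Y_j|,4\}\cdot\mathbf 1\big[\sign(Y_j)\ne w_jC_j(y)\big].
\]
In the \textsc{Yes} case, the planted $y$ gives at most $4|\{j:\nu_j=-1\}|$, which is concentrated around $k/10$. In the \textsc{No} case, fix $y$. The summands are independent, lie in $[0,4]$, and have mean $\E\min\{|Y_1|,2\}>3/4$. By Hoeffding's inequality their sum is below $k/2$ with probability at most $e^{-k/128}$. A union bound over the $2^{k/200}$ choices of $y$ completes the proof.
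\end{proof}

\subsection{\MaxCut{} of Antipodal Sets}

For $t\in[-1,1]$, let
\[
  \kappa(t):=\sqrt{1+t}-\sqrt{1-t},\qquad\kappa_+(t):=\sqrt{1+t}+\sqrt{1-t}.
\]
The function $\kappa$ is odd and increasing. We will use the elementary bounds
\begin{gather}
  |t|\le|\kappa(t)|\le|t|+|t|^3,\qquad|\kappa(t)-\kappa(t')|\le2\sqrt{|t-t'|},\label{eq:kappa}\\
  |\kappa(t)-\kappa(t')|,\ |\kappa_+(t)-\kappa_+(t')|\le3|t-t'|\qquad\text{whenever }|t|\le1/2.\label{eq:lip}
\end{gather}
When points have weights $\omega$, a pair $u,u'$ that is cut contributes $\omega_u\omega_{u'}\|u-u'\|_2$. Integer weights give the same optimum as repeated points, because the cut value is affine in the fraction of the copies of a point that lie on one side.

\begin{lemma}\label{lem:antipodal}
Let $P$ be a finite weighted family of unit vectors, and let $-P$ carry the same weights. Then
\[
  \sqrt2\,\MaxCut(P\cup-P)=\sum_{u,u'\in P}\omega_u\omega_{u'}\kappa_+(\ip u{u'})+\max_{g:P\to\{\pm1\}}\Phi(g),
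\]
where $\Phi(g):=\sum_{u,u'\in P}\omega_u\omega_{u'}g(u)g(u')\kappa(\ip u{u'})$.
\end{lemma}
\begin{proof}
For a cut $f:P\cup-P\to\{\pm1\}$, put $f_\pm(u):=(f(u)\pm f(-u))/2$. Exactly one of these two numbers is nonzero. Writing $t=\ip u{u'}$ and using $\|u\mp u'\|_2=\sqrt{2\mp2t}$, we get
\[
  \sqrt2\cut(f)=\sum_{u,u'\in P}\omega_u\omega_{u'}\Big(\kappa_+(t)-f_+(u)f_+(u')\kappa_+(t)+f_-(u)f_-(u')\kappa(t)\Big).
\]
It remains to show that some optimal cut is odd, that is, has $f_+=0$.

We use hyperplane rounding, as in~\cite{Nes98}. For a standard Gaussian vector $\xi$, let $g(u):=f_-(u)+f_+(u)\sign\ip\xi u$, and extend $g$ oddly to $-P$. Then $\E g(u)g(u')=f_-(u)f_-(u')+f_+(u)f_+(u')\frac2\pi\arcsin t$, and hence
\[
  \sqrt2\,\big(\E\cut(g)-\cut(f)\big)=\sum_{u,u'}\omega_u\omega_{u'}f_+(u)f_+(u')\Big(\frac2\pi\arcsin(t)\kappa(t)+\kappa_+(t)\Big).
\]
By the Schur product theorem, this is nonnegative if the function in parentheses has nonnegative Taylor coefficients. (All series below converge absolutely on $[-1,1]$.)

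Write $\sqrt{1-t}=1-\sum_{j\ge1}c_jt^j$, where $c_1=1/2>c_2=1/8>c_3>\dots>0$. Then $\kappa=2\sum_{j\text{ odd}}c_jt^j$ and $\kappa_+=2-2\sum_{j\text{ even}}c_jt^j$. Write also $\arcsin t=\sum_{j\text{ odd}}a_jt^j$. We have $a_1=2c_1$ and
\[
  \frac{a_{j+2}}{a_j}=\frac{j^2}{(j+1)(j+2)}\ge\frac{j^2-1/4}{(j+1)(j+2)}=\frac{c_{j+2}}{c_j},
\]
so $a_j\ge2c_j$ for all odd $j$. The function in question is even and has constant term $2$. Half its coefficient of $t^2$ is $1/\pi-1/8>0$. For even $j\ge4$, half its coefficient of $t^j$ is at least $\frac2\pi(a_1c_{j-1}+a_{j-1}c_1)-c_j\ge\frac4\pi c_{j-1}-c_j>0$.
\end{proof}

\subsection{The Point Set}\label{sec:construction}

Set
\[
  \beta:=\frac{\Lambda^3}k,\quad\alpha:=\sqrt{\tfrac12-\beta^2},\quad\omega_0:=\frac1{k(b+1)},\quad\tau:=\frac{\omega_0}{\sqrt{mD}},\quad\gamma:=\frac\tau{\omega_0^2}.
\]
By \eqref{eq:params} and the choice of $D$ and $m$, we have $\omega_0\ge1/(2k\Lambda)$, $\gamma=o(1)$, and
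\begin{equation}\label{eq:signal}
  k\tau=\frac1{(b+1)\sqrt{mD}}\ge\frac{\epsilon\Lambda}2 .
\end{equation}
We define a weighted family $P$ of unit vectors in $\RR^{k'}\oplus\RR^{b+2}\oplus\RR^D$. Let $e_1,\dots,e_k$ be the first $k$ standard basis vectors of $\RR^{k'}$.

\paragraph{Alice's Points}
Let $R_{j,i}:=G_{j,i}/\|G_{j,i}\|_2$. For $i\in\{0,1\}^b$ and $t\in\{0,\dots,b\}$, fix an \emph{address} $a_{i,t}\in\RR^{b+2}$, namely a unit vector whose first $b+1$ coordinates are $(i,t)/(2b)$. For each item $(j,i)$, each $t$, and each $s\in\{\pm1\}$, Alice creates the point
\[
  u_{j,i,t,s}:=\big(\alpha e_j,\ s\beta a_{i,t},\ (-1)^tR_{j,i}/\sqrt2\big)
\]
of weight $\omega_0/(2m)$. Two points that differ only in $s$ form a \emph{mirror pair}. The points with a given $j$ form \emph{block} $j$, which has weight $1/k$.

\paragraph{Bob's Points}
Let $\zeta\in\RR^{b+2}$ be the unit vector in direction $(z,-1,0)$, and let $\mathbf 1_r$ be the $r$-th standard basis vector of $\RR^D$. Bob creates the \emph{pole} $u_*:=(0,\zeta,\mathbf 1_r)/\sqrt2$, of weight $1$.

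For each $k<\mu\le k'$ he also creates an \emph{auxiliary} point $(e_\mu,0,0)$ of weight $\omega_0$. The unit vectors $e_\mu$ are chosen so that, for $j\le k$ and distinct $\mu,\mu'>k$,
\[
  \kappa(\alpha\ip{e_j}{e_\mu})=\gamma A_{j\mu}\qquad\text{and}\qquad\kappa(\ip{e_\mu}{e_{\mu'}})=\gamma A_{\mu\mu'} .
\]
The prescribed Gram matrix of $e_1,\dots,e_{k'}$ has unit diagonal, and the off-diagonal part of each row has $\ell_1$ norm $O(\gamma)=o(1)$. It is thus positive definite, so such vectors exist. The total weight of $P$ is $O(1)$.

\paragraph{Free and Frozen Points}
Call $u_{j,i,t,s}$ \emph{free} if $t=\ip iz$, and \emph{frozen} otherwise. Each item has exactly one free mirror pair, so the set $F_j$ of free points in block $j$ has weight $\omega_0$. For $x\in\{\pm1\}^{k'}$ with first part $v$, define $g_x:P\to\{\pm1\}$ to be
\begin{itemize}
\item $1$ on the pole, and $x_\mu$ on the $\mu$-th auxiliary point;
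\item $v_j$ on all of $F_j$;
\item $s\cdot\sign(\ip iz-t)$ on a frozen point $u_{j,i,t,s}$.
\end{itemize}

\begin{lemma}\label{lem:structure}
Fix $(r,z)$. With probability $1-o(1)$ over $G$, we have $\max_g\Phi(g)=\max_x\Phi(g_x)$ for every $w$.
\end{lemma}
\begin{proof}
Let $\theta:=4\sqrt{\Lambda/D}=o(\omega_0)$. The inner product of a uniform unit vector in $\RR^D$ with a fixed unit vector exceeds $\theta$ in absolute value with probability at most $2e^{-D\theta^2/2}\le2\epsilon^8$. There are at most $\epsilon^{-2}$ items. So with probability $1-o(1)$, every item has $|R_{j,i}(r)|\le\theta$, and every two distinct items have $|\ip{R_{j,i}}{R_{j',i'}}|\le\theta$. Assume this event.

Let $g$ maximize $\Phi$. By symmetry we may assume $g(u_*)=1$. Define the \emph{field} of a set $J\subseteq P$ at a point $u$ as $\sum_{u'\in J\setminus\{u\}}\omega_{u'}g(u')\kappa(\ip u{u'})$. Consider $u=u_{j,i,t,s}$. By \eqref{eq:kappa}, the field of the other blocks at $u$ has magnitude $O(\beta^2+\theta)=o(\omega_0)$. The field of the auxiliary points has magnitude $O(\gamma\omega_0)=o(\omega_0)$. The field of the pole is $\kappa(\ip u{u_*})$, where
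\begin{equation}\label{eq:pole}
  \ip u{u_*}=\frac{s\beta(\ip iz-t)}{2\sqrt2\,b\,\|(z,-1)\|_2}+\frac{(-1)^tR_{j,i}(r)}2 .
\end{equation}

Suppose first that $u$ is frozen. The first term in \eqref{eq:pole} has magnitude at least $\beta/(3b^2)\ge\Lambda/(12k)$. It dominates the second term and all the other fields, because the field of block $j$ has magnitude at most $\sqrt2/k$. At a maximizer, $g(u)$ agrees in sign with the total field at $u$. Hence $g(u)=s\cdot\sign(\ip iz-t)$.

Suppose now that $u$ is free. The field of the pole is $O(\theta)$. The two points of a frozen mirror pair have opposite values of $g$, and their inner products with $u$ differ by at most $2\beta^2$. By \eqref{eq:kappa}, the frozen points of block $j$ therefore have total field $O(\beta/k)=o(\omega_0)$. Altogether, the field of $P\setminus F_j$ at $u$ is $o(\omega_0)$.

In contrast, any two points of $F_j$ have inner product at least $\alpha^2-\beta^2-\theta\ge1/3$. If $g$ is not constant on $F_j$, let $J\subset F_j$ be the lighter of its two sides. Flipping $g$ on $J$ increases $\Phi$ by at least $4\omega(J)(\omega_0/6-o(\omega_0))>0$, a contradiction. Thus $g=g_x$ for some $x$.
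\end{proof}

\begin{lemma}\label{lem:value}
There is a function $\Theta(r,z,w)$ with the following property. For every $(r,z)$, with probability $1-o(1)$ over $G$, every $w$ satisfies
\[
  \sqrt2\,\MaxCut(P\cup-P)=\Theta(r,z,w)+\tau\Psi(Y,w)\pm o(k\tau).
\]
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:antipodal} and~\ref{lem:structure}, and split $\Phi(g_x)$ according to the types of the two points.

\emph{Terms that vanish.} The auxiliary points are orthogonal to the pole. An auxiliary point has the same inner product with both points of a frozen mirror pair, so these terms cancel. Between a free mirror pair (indexed by $s$) and a frozen one (indexed by $s'$), the inner product depends on $s,s'$ only through $ss'$. Summing over $s$ gives a quantity independent of $s'$, while $g_x$ changes sign with $s'$. So these terms cancel too.

\emph{Auxiliary points with each other and with free points.} By construction, the terms with two distinct points sum to $\omega_0^2\gamma\,x^\top Ax=\tau(12k-\Pen_w(x))$.

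\emph{The pole with free points.} By \eqref{eq:pole}, these terms sum to $\tau\ip{Y'}v$, where
\[
  Y'_j:=\frac1{\sqrt m}\sum_i(-1)^{\ip iz}\cdot2\sqrt D\,\kappa\big(R_{j,i}(r)/2\big).
\]
The differences $2\sqrt D\kappa(R_{j,i}(r)/2)-G_{j,i}(r)$ are independent and symmetric. By \eqref{eq:kappa}, each has magnitude at most
\[
  \sqrt D\,|R_{j,i}(r)|^3+|R_{j,i}(r)|\cdot\big|\sqrt D-\|G_{j,i}\|_2\big| ,
\]
which has second moment $O(1/D)$. Hence $\E\|Y'-Y\|_1=O(k/\sqrt D)=o(k)$.

\emph{Free points of different blocks.} These terms sum to $\sum_{j\ne j'}v_jv_{j'}\Gamma_{jj'}$, where $\Gamma_{jj'}$ is a sum over the $m^2$ pairs $(i,i')$. Each summand has the form
\[
  2\Big(\frac{\omega_0}{2m}\Big)^2\big(\kappa(a+\xi)-\kappa(a-\xi)\big),
\]
where $|a|\le\beta^2$ is deterministic and $\xi=\pm\ip{R_{j,i}}{R_{j',i'}}/2$. A summand changes sign when either of its two vectors is negated, so the summands have mean zero and are uncorrelated. By \eqref{eq:lip} and $\E\xi^2=1/(4D)$, we get $\E|\Gamma_{jj'}|=O(\omega_0^2/(m\sqrt D))$. Therefore $\E\sum_{j\ne j'}|\Gamma_{jj'}|=O(k\tau/\sqrt m)=o(k\tau)$.

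\emph{The remaining terms.} None of the other terms of $\Phi(g_x)$ depends on $x$, and neither does the $\kappa_+$ sum in Lemma~\ref{lem:antipodal}. Among all these terms, those that involve an auxiliary point depend only on $w$. Let $\Xi$ be the sum of the rest, which depends only on $(G,r,z)$. We bound its variance.

A term of $\Xi$ is constant if both its points are the pole or both come from the same item. In any other term the inner product is $a+\xi$, where $|a|\le1/2$ is deterministic and $\E\xi^2=1/(4D)$. By \eqref{eq:lip}, such a term differs from a constant by $O(\omega_u\omega_{u'}/\sqrt D)$ in $L_2$ norm. An item has weight $1/(km)$, so resampling one vector $G_{j,i}$ changes $\Xi$ by $O(1/(km\sqrt D))$ in $L_2$ norm. The Efron--Stein inequality gives $\operatorname{Var}\Xi=O(1/(kmD))$. The standard deviation of $\Xi$ is thus $O(k\tau(b+1)/\sqrt k)=o(k\tau)$.

Let $\Theta$ be the sum of $\E\Xi$, of $12k\tau$, and of the remaining terms that involve an auxiliary point. For all $x$ and $w$ at once, the error is at most
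\[
  \tau\|Y'-Y\|_1+\sum_{j\ne j'}|\Gamma_{jj'}|+|\Xi-\E\Xi| .
\]
This has expectation $o(k\tau)$, and Markov's inequality completes the proof.
\end{proof}

\subsection{The Reduction (Proof of Theorem~\ref{thm:lower})}

We first turn $P\cup-P$ into a set of grid points. Replace a point of weight $\omega$ by $2m\omega/\omega_0$ copies, which is an integer for each of our three weights. This creates $O(km\Lambda)\le\epsilon^{-2}$ points. Scale by $\epsilon^{-4}$, round, and translate by a fixed vector. Append a serial number as one more coordinate, so that all points are distinct. We use $k'+b+D+3\le d'$ coordinates, each with values in $[\Delta]$, and pad the others with ones. On the original scale every distance changes by $O(\epsilon^2)$. The total weight is $O(1)$, so the weighted \MaxCut{} value also changes by $O(\epsilon^2)$.

Alice inserts her points and their antipodes, and sends the memory state of the algorithm to Bob. Bob inserts his points and their antipodes, and queries the algorithm. The weighted \MaxCut{} value is $O(1)$, so with probability at least $2/3$ he learns it up to an additive $O(\epsilon)$. By \eqref{eq:signal}, this error is $o(k\tau)$. Bob knows $\Theta(r,z,w)$, so Lemma~\ref{lem:value} gives him $\Psi(Y,w)\pm o(k)$. That lemma holds for all $w$ simultaneously, so it applies even though $w$ depends on $G$ in the \textsc{Yes} case.

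With probability $1-o(1)$ we have $\|Y\|_1=\sqrt{2/\pi}\,k\pm o(k)$. Bob accepts if his estimate of $\Psi$ exceeds $(\sqrt{2/\pi}-1/4)k$. By Lemma~\ref{lem:gap}, he is correct with probability at least $2/3-o(1)$ in each case. Lemma~\ref{lem:comm} and \eqref{eq:params} now give the claimed bound for $\ell_2$.

Finally, let $1\le p\le2$ and $d\ge\epsilon^{-2}$. Before rounding, both players apply a public Gaussian matrix with $d'':=\lfloor\epsilon^{-2}\rfloor-1$ rows, scaled so that the image of a unit vector has expected $\ell_p$ norm one. The $\ell_p$ norm on $\RR^{d''}$ is $(d'')^{1/p-1/2}$-Lipschitz and has Gaussian mean $\Omega((d'')^{1/p})$. By Gaussian concentration, a fixed length is distorted beyond $1\pm t$ with probability at most $2e^{-\Omega(t^2d'')}$. So with probability $1-o(1)$, all norms and distances in $P\cup-P$ are preserved within $1\pm O(\epsilon\sqrt\Lambda)$. This error is again $o(k\tau)$, and the rest of the reduction is unchanged.\qed

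\end{document}
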